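# Time Delay Correlations in Chaotic Scattering: Many Channels and Arbitrarily Long Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Wigner time delay in the time-reversal invariant matrix model of chaotic scattering, with the number $M$ of channels proportional to the number $N$ of resonances. For any limiting ratio $M/N>0$ and any coupling strength we find the exact limit of the correlation function. We also prove that its Fourier transform decays, to logarithmic accuracy and at all large times $t$, as $\exp[-N\Phi(t/N)]$ with an explicit function $\Phi$. The gap between the $S$-matrix poles and the real axis is the decay rate precisely when $t\ll N$. At later times the correlations are carried by rare resonances inside the gap, whose probability we calculate.

## 1. Introduction

The time spent by a particle in a scattering region is measured, following Wigner and Smith [1], by the energy derivative of the total scattering phase. With $M$ open channels and $\hbar=1$,
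$$Q(E)=-\frac iM\frac d{dE}\ln\det S(E).$$
In a chaotic system this quantity fluctuates with energy. The fluctuations are described by the correlation function and its Fourier transform,
$$C_Q(E,\varepsilon)=\mathrm{Cov}\big(Q(E+\tfrac\varepsilon2),Q(E-\tfrac\varepsilon2)\big),\qquad F(t)=\Big(\frac M{2\pi}\Big)^2\!\iint dE\,d\varepsilon\;C_Q(E,\varepsilon)\,e^{-i\varepsilon t}.$$

Lehmann, Savin, Sokolov and Sommers [2] calculated $C_Q$ by supersymmetry in a model with $N\to\infty$ resonances. For fixed $M$ they obtained a threefold integral. For finite $m=M/N$ they gave a saddle-point expression and concluded that the correlations are governed by the gap $\Gamma_g$ separating the cloud of poles [3,4] from the real axis.

The theory for $M\ll N$ has since been developed much further [5]. It covers broken time-reversal symmetry [6], the statistics of delay times at one energy [7] and the distribution of widths [8]. In that regime exponential decay is known to give way to a power law [2,9].

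Less is known for finite $m$. The limiting cloud has been described in free probability [10]. Large deviations of a single eigenvalue are known for the elliptic ensemble [11] and have been conjectured for more general non-Hermitian ensembles [12]. To our knowledge, neither the exact limit of $C_Q$, nor the time range of the gap law, nor the decay beyond that range has been found. The last two questions arise because at finite $N$ the density of poles is positive throughout the gap.

We answer all three. Our main result is that, however $t$ tends to infinity with $N$,
$$\ln F(t)=-N\Phi(t/N)\,(1+o(1)),\qquad \Phi(\tau)=\min_{0<y\le\Gamma_g/2}\,[2\tau y+I(y)].\tag{1}$$
Here $e^{-NI(y)}$ is, to exponential accuracy, the probability of a resonance of half-width $y$. The function $I$ is given in (15). The exact limit of $C_Q$ shows, in addition, that the many-channel formula of [2] holds only to leading order in $m$.

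Section 2 defines the model and sec. 3 describes its typical spectrum. Resonances inside the gap are counted in sec. 4. The correlation function is obtained in sec. 5, and (1) is proved in sec. 6. Section 7 is a summary.

## 2. The Matrix Model

The poles of $S$ are the eigenvalues of $\mathcal H=H-i\gamma W$, where $W=VV^T$. The real symmetric $N\times N$ matrix $H$ and the real $N\times M$ matrix $V$ have independent centred Gaussian entries with
$$\langle H_{jk}^2\rangle=(1+\delta_{jk})/N,\qquad\langle V_{jc}^2\rangle=1/N.$$
This is the ensemble of [2] with the GOE scale set to one, so the Heisenberg time is of order $N$. Throughout, $\gamma>0$ is fixed and $M/N\to m\in(0,\infty)$. Positive constants $C,c$ may change from line to line and do not depend on $N$.

We work with $L=i\mathcal H=\gamma W+iH$. Its eigenvalues are $\lambda_n=y_n+ix_n$, where $x_n$ is the position of a resonance and $2y_n>0$ its width. Put $G(\zeta)=(\zeta+L)^{-1}$ and
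$$\mathcal L(\zeta)=\begin{pmatrix}\zeta+iH&\sqrt\gamma\,V\\ \sqrt\gamma\,V^T&-1\end{pmatrix},\qquad R=\mathcal L^{-1}=\begin{pmatrix}G&\sqrt\gamma\,GV\\ \sqrt\gamma\,V^TG&\gamma V^TGV-1\end{pmatrix}.$$
The matrix $\mathcal L$ is affine in the Gaussian variables, and $|\det\mathcal L|=|\det(\zeta+L)|$. Blocks will carry upper indices.

## 3. Time Delay and the Resonance Cloud

The time delay is a sum over resonances [2]:
$$MQ(E)=\sum_n\frac{2y_n}{(E-x_n)^2+y_n^2}=2\,\mathrm{Re}\,\mathrm{tr}\,G(-iE).$$
Hence, for $t>0$,
$$F(t)=\big\langle|Y(t)-\langle Y(t)\rangle|^2\big\rangle,\qquad Y(t)=\mathrm{tr}\,e^{-tL}.$$

The limit $g$ of $N^{-1}\mathrm{tr}\,G$ obeys the cubic equation of [2,4],
$$\zeta=\kappa(g)\equiv\frac1g-g-\frac{m\gamma}{1+\gamma g}.$$
To locate its physical solution, write $g=u+iv$ and define
$$b=\frac{m\gamma^2}{|1+\gamma g|^2},\qquad D=\frac1{|g|^2}-1-b,\qquad\alpha=(\alpha_0,\alpha_1)=\Big(ig,\ \frac{\sqrt m\,\gamma g}{1+\gamma g}\Big).$$
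Then $|\alpha|^2=1-|g|^2D$ and
$$\kappa(g)=uD-\frac b\gamma-iv(D+2),\qquad\kappa(g)-\kappa(g')=-\frac{g-g'}{gg'}\,(1-\alpha\cdot\alpha').\tag{2}$$
The second identity shows that $\kappa$ is one-to-one on $\Omega=\{D>0\}$.

Let $g_*$ be the unique positive zero of $D$, and put $y_*=b(g_*)/\gamma$. Then $g_*=(1+\gamma y_*)^{-1/2}$, and $y_*$ is the root of
$$m=\frac y\gamma+\frac{2y}{\sqrt{1+\gamma y}}+\frac{\gamma y}{1+\gamma y},\tag{3}$$
whose right side increases with $y$. The gap of [4] is $\Gamma_g=2y_*$.

Since $b(g)\ge b(|g|)$ and $D(g)\le D(|g|)$, the set $\Omega$ lies in $|g|\le g_*$. By (2), the curve $D=0$ is mapped into $\mathrm{Re}\,\zeta\le-y_*$. A neighbourhood of $g=0$ is mapped onto a neighbourhood of infinity. Thus for $\mathrm{Re}\,\zeta>-y_*$ there is a unique solution $g(\zeta)\in\Omega$, and it is analytic. On the real axis $dg/d\zeta=-1/(D+2)$. A primitive of $g$ is
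$$U(\zeta)=\zeta g+\tfrac12g^2+m\ln(1+\gamma g)-\ln g-1.$$

We need one inequality. Let $\zeta_0>-y_*$ be real, $g_0=g(\zeta_0)$, $D_0=D(g_0)$ and $g=g(\zeta_0+ix)$. By (2), $\zeta_0\le\kappa(|g|)$, so $|g|\le g_0$. Therefore $uD=\zeta_0+b/\gamma\ge g_0D_0$. Since $u^2\le g_0^2-v^2$ and $v=-x/(D+2)$, it follows that
$$D\ge D_0+c\min(x^2,1).\tag{4}$$

**The typical event.** Fix $\delta,\eta>0$. There is an event $\mathcal K$ of probability at least $1-e^{-cN}$ on which $\|H\|,\|V\|\le C$ and, for all $\mathrm{Re}\,\zeta\ge-y_*+\delta$,
$$\|R\|\le C,\qquad\Big|\frac{\mathrm{tr}\,G}N-g\Big|+\Big|\frac{\mathrm{tr}\,R^{22}}M+\frac1{1+\gamma g}\Big|+\Big|\frac{\ln|\det\mathcal L|}N-\mathrm{Re}\,U\Big|\le\eta.\tag{5}$$
The constant $C$ does not depend on $\eta$.

To prove this we use the theorem of Fan, Sun and Wang [13]. It states that a GOE matrix and deterministic matrices with a strong limit are strongly asymptotically free: the norms and normalized traces of all polynomials converge to their free values. We apply it conditionally on $W$, whose strong limit is the free Poisson law.

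The limiting pair is realized on the full Fock space [14] by $\mathsf h=l_0+l_0^*$ and $\mathsf w=(\sqrt m+l_1)(\sqrt m+l_1^*)$, where $l_j^*l_k=\delta_{jk}$. Multiplying out verifies that
$$\zeta+\gamma\mathsf w+i\mathsf h=(1+\alpha_0l_0^*+\alpha_1l_1^*)\,(g^{-1}+\gamma l_1l_1^*)\,(1+\alpha_0l_0+\alpha_1l_1).$$
All three factors are invertible, since $\|\alpha_0l_0+\alpha_1l_1\|=|\alpha|<1$. The vacuum expectation of the inverse is $g$, and that of $\mathsf w$ times the inverse is $mg/(1+\gamma g)$. This gives the norm bound and the two trace limits at each $\zeta$.

The smallest singular value of $\mathcal L$ is a Lipschitz function of the entries, and so are the normalized traces where $\|R\|\le C$. Gaussian concentration and a finite net in $\zeta$ give the exponential probability, large $|\zeta|$ being trivial. The last term of (5) follows by integration from infinity. The same proof applies if a bounded number of states and channels is removed.

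By the resolvent identity, $\mathrm{tr}\,G$ is $C\sqrt N$-Lipschitz on $\mathcal K$ as a function of the entries. We extend it to a globally Lipschitz function and use concentration again. Conditionally on $\mathcal K$, this gives
$$\big\langle|\mathrm{tr}\,G-\langle\mathrm{tr}\,G\rangle_{\mathcal K}|^p\big\rangle_{\mathcal K}\le C_p\quad\text{for every }p.\tag{6}$$
The bound holds in the half-plane of (5) and for all sufficiently large $|\zeta|$.

## 4. The Kac–Rice Method

We count eigenvalues together with their eigenvectors, as was done for other non-Hermitian ensembles in [15]. By the coarea formula, the mean density at $\lambda=y+ix$ is
$$\rho(\lambda)=\int_{\mathbb{CP}^{N-1}}d\psi\;p_\psi\,\big\langle|\Delta(\lambda)|^2\big\rangle_c.\tag{7}$$
Here $\psi$ is a unit vector and $p_\psi$ is the probability density at zero of $(L-\lambda)\psi$. The average is conditional on $(L-\lambda)\psi=0$. The function $\Delta(\mu)$ is the determinant of $L-\mu$ compressed to $\psi^\perp$, so that $\det(L-\mu)=(\lambda-\mu)\Delta(\mu)$. The indicator of any spectral event may be inserted in the average.

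Almost surely every eigenvector has $r=|\psi^T\psi|\in(0,1)$. A phase and a real rotation bring it to the form $\psi=(\cos\theta,i\sin\theta,0,\dots,0)$ with $r=\cos2\theta$. The total volume in (7) is $\pi^{N-1}/(N-1)!$, and $r$ has the density $(N-1)r(1-r^2)^{(N-3)/2}$.

Let $\hat H,\hat W$ be the upper $2\times2$ blocks of $H,W$. Put
$$k=\cot\theta,\qquad a=k-1/k,\qquad h=H_{12},\qquad\omega=\gamma W_{12}.$$
The first two components of $(L-\lambda)\psi=0$ give
$$\gamma W_{11}=y+h/k,\quad\gamma W_{22}=y-kh,\quad H_{11}=x-\omega/k,\quad H_{22}=x+k\omega,$$
with Jacobian $\gamma^2\cos^2\theta\sin^2\theta$. For $j\ge3$ the real and imaginary parts of the $j$-th component are
$$\gamma W_{j1}\cos\theta-H_{j2}\sin\theta,\qquad H_{j1}\cos\theta+\gamma W_{j2}\sin\theta.$$
Given the first two rows of $V$, these are independent Gaussian pairs. Their covariance determinant is $N^{-2}\Theta\cos^2\theta\sin^2\theta$, where
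$$\Theta=1+\gamma^2(k^2W_{11}+k^{-2}W_{22})+\gamma^4\det\hat W.$$

We now insert the Gaussian density of $\hat H$ and the Wishart density of $\hat W$. The powers of $\sin2\theta$ cancel against $dr=\frac12\sin^32\theta\,da$. Stirling's formula for the constant prefactor yields
$$\rho(\lambda)=e^{o(N)}\int_{a>0,\ \hat W>0}da\,dh\,d\omega\;r\,\Theta\,(\det\hat W)^{(M-mN-3)/2}\,e^{-NJ}\,\big\langle|\Delta(\lambda)|^2\big\rangle_c,\tag{8}$$
$$J=\tfrac14\mathrm{tr}\,\hat H^2+\tfrac12\mathrm{tr}\,\hat W-\tfrac m2\ln\det\hat W+\tfrac12\ln\Theta-j_0,\qquad j_0=1+m-m\ln m.$$

### The determinant

Rotate the channels so that the first two rows of $V$ are $(\hat W^{1/2},0)$. The matrices $L''$ and $\mathcal L''$, built from states $3,\dots,N$ and channels $3,\dots,M$, are unaffected by the conditioning. The remaining entries $(H_{j1},H_{j2},V_{j1},V_{j2})$, $j\ge3$, are independent centred Gaussian vectors, and conditioning only decreases their covariance.

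Up to a sign, $\Delta(\lambda)$ is the determinant of $\mathcal L''(-\lambda)$ bordered by three rows and columns. Interlacing of singular values gives
$$|\Delta(\lambda)|\le C\|\mathcal L(-\lambda)\|^6e^f,\qquad f=\sum_j\ln\max\big(\sigma_j(\mathcal L''(-\lambda)),c\big).$$
The function $f$ is $C\sqrt N$-Lipschitz, so its fluctuations are sub-Gaussian of order one (compare [16]). For small $c$ its median is $N\,\mathrm{Re}\,U(-\lambda)+o(N)$, by (5). The Cauchy–Schwarz inequality gives, uniformly in $y\le y_*-\delta$,
$$\langle|\Delta(\lambda)|^2\rangle_c\le(1+\|\hat H\|+\|\hat W\|)^{12}\,e^{2N\mathrm{Re}\,U(-\lambda)+o(N)}.\tag{9}$$

For a lower bound, let $X=(V_{j1},V_{j2})_{j\ge3}$ and $B(\mu)=X^T(L''-\mu)^{-1}X$. The conditioning makes the column $(L_{j2})_{j\ge3}$ equal to $Xw$, where $w=\gamma\hat W^{1/2}(ik,1)^T$. We take a Schur complement in the basis $(i\sin\theta,\cos\theta,0,\dots),e_3,\dots,e_N$ of $\psi^\perp$. The result is $\Delta(\mu)=\det(L''-\mu)P(\mu)$, with the polynomial in $B$
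$$P(\mu)=\det(1+\gamma B)\Big[\lambda-\mu+a(i\omega-h)-(1-k^{-2})\,w^TB(1+\gamma B)^{-1}w\Big].$$
In probability, $B(\mu)\to g(-\mu)\,\mathcal C$ uniformly for $\mathrm{Re}\,\mu\le y_*-\delta/2$. Here $\mathcal C/N$ is the conditional covariance of a row of $X$, which does not depend on $x$. Two facts follow, locally uniformly in the parameters.

(i) The limit of $P(\lambda)$ is real-analytic in $x$ and tends to $a(i\omega-h)$ as $x\to\infty$. It is therefore nonzero for a dense set of parameters. Near such points $|\Delta(\lambda)|\ge e^{N\mathrm{Re}\,U(-\lambda)-o(N)}$ with probability tending to one.

(ii) With probability tending to one, $P(\mu)+\mu$ is bounded in that half-plane. By Jensen's formula, $L$ then has a bounded number of eigenvalues with real part below $y_*-\delta$.

### The exponent

It remains to minimize $J$ at fixed $\lambda$. We introduce independent variables $b,D$ by
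$$\gamma^3\det\hat W=yb,\qquad\Theta=(1+\gamma y)(1+b+D).$$
They will coincide at the minimum with the quantities of sec. 3. Explicitly, with $n=h^2+\omega^2$,
$$y-\frac b\gamma=ha+\frac ny,\qquad D=\frac{\gamma\,[(h+ya)^2+\omega^2]}{y(1+\gamma y)}.$$
Consequently
$$(y-b/\gamma)^2+\omega^2a^2=\frac{nD(1+\gamma y)}{\gamma y}.\tag{10}$$
These relations can be solved successively for $n$, $ha$ and $a$. Hence $(b,D,\omega a)$ ranges over a dense subset of $(0,\infty)^2\times\mathbb R$. Using (10) and completing a square, we find
$$2J=J_0+\Psi(b,D)+\frac{D+2}{2D}\Big(\omega a+\frac{xD}{D+2}\Big)^2,\tag{11}$$
where
$$J_0=\frac{x^2}2+\frac y\gamma-m\ln\frac y\gamma+\ln(1+\gamma y)-j_0,$$
$$\Psi=\frac{x^2}{D+2}+\frac{(y-b/\gamma)^2}D+\frac b{\gamma^2}-m\ln\frac b{\gamma^2}+\ln(1+b+D)-j_0.$$

The function $\Psi$ diverges at infinity and at every boundary point except $(\gamma y,0)$, where its lower limit is $J_0$. Define
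$$A(y)=\frac12\Big(\frac my-\frac1\gamma-\frac\gamma{1+\gamma y}\Big).\tag{12}$$
Along the line $b=\gamma y+\gamma AD$, the derivative of $\Psi$ at $D=0$ is $(1+\gamma y)^{-1}-A^2-x^2/4$. This is negative for $y<y_*$, because (3) gives $A>(1+\gamma y)^{-1/2}$. The minimum of $\Psi$ is therefore interior.

At a critical point put $u=(b/\gamma-y)/D$, $v=x/(D+2)$ and $g=u+iv$. The equations $\partial_D\Psi=\partial_b\Psi=0$ become
$$|g|^{-2}=1+b+D,\qquad b=m\gamma^2/|1+\gamma g|^2.$$
Thus $g\in\Omega$, and (2) shows that $\kappa(g)=-\lambda$. So $g=g(-\lambda)$, and substitution gives $\min\Psi=2\,\mathrm{Re}\,U(-\lambda)$. The total exponent in (8) is therefore
$$\inf\,[J-2\,\mathrm{Re}\,U(-\lambda)]=\tfrac12J_0-\mathrm{Re}\,U(-\lambda)\equiv I(x,y).\tag{13}$$
Its derivatives are
$$\partial_xI=\frac{xD}{2(D+2)},\qquad\partial_yI(0,y)=g(-y)-A(y).\tag{14}$$
Hence $I(x,y)$ is smallest at $x=0$. As $y\uparrow y_*$ at $x=0$, the minimizer tends to $(\gamma y_*,0)$ and $I\to0$. We obtain
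$$\boxed{\,I(y)\equiv I(0,y)=\int_y^{y_*}\Big[\frac m{2s}-\frac1{2\gamma}-\frac\gamma{2(1+\gamma s)}-g(-s)\Big]ds\,}\tag{15}$$
The integrand is positive, decreases with $s$ and vanishes at $y_*$. So $I$ is decreasing and strictly convex, with $I'(y_*)=0$. As $y\to0$, $I(y)=\frac m2\ln\frac1y+O(1)$.

Laplace's method applies to (8) despite the unbounded domain. Since $\lambda=\psi^\dagger L\psi$, we have $|\lambda|\le\|\hat H\|+\gamma\|\hat W\|$. Therefore $j=J-2\,\mathrm{Re}\,U$ satisfies
$$j\ge c\,(\mathrm{tr}\,\hat H^2+\mathrm{tr}\,\hat W+|\ln\det\hat W|+\ln\Theta)-C.$$
Also $k^2\le\Theta\,\mathrm{tr}\,\hat W/(\gamma^2\det\hat W)$. Thus all integration variables are bounded by $e^{C(1+j)}$, and the prefactors in (8) and (9) by $e^{o(N)(1+j)}$.

**Theorem 1.** *Fix small $\delta,\eta>0$. For large $N$, uniformly in $0<y\le y_*-\delta$,*
$$\int\rho(y+ix)\,dx\le e^{\eta N-(1-\eta)NI(y)}.\tag{16}$$
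*For each $0<y<y_*-\delta$ there is an $n_0$ such that, for large $N$,*
$$\mathbb P\big(\min y_n<y,\ \#\{y_n<y_*-\delta\}\le n_0\big)\ge e^{-N(I(y)+\eta)}.\tag{17}$$
*In particular, $N^{-1}\ln\mathbb P(\min y_n<y)\to-I(y)$ for $0<y<y_*$.*

The bound (16) follows from (8), (9) and (13). For (17), restrict (8) to a small neighbourhood of a nearly optimal point at which (i) holds, and insert the event in (ii). The probability is at least $1/N$ times the resulting mean number of eigenvalues.

By (16), each negative moment of $\min y_n$ is bounded for large $N$.

## 5. Time Delay Correlation Function

With $g=g(\zeta)$ and $g'=g(\zeta')$, define
$$\Lambda_\pm=1\pm gg'-\frac{m\gamma^2gg'}{(1+\gamma g)(1+\gamma g')},\qquad c_\pm(\zeta,\zeta')=-2\,\partial_\zeta\partial_{\zeta'}\ln\Lambda_\pm.$$

We first take $\mathrm{Re}\,\zeta$ and $\mathrm{Re}\,\zeta'$ large, so that $R$ is bounded for all $H,V$. We use the standard Gaussian interpolation method [17]. For standard Gaussian vectors $X,X'$ with correlation $s$,
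$$\langle f\phi\rangle-\langle f\rangle\langle\phi\rangle=\int_0^1\langle\nabla f(X)\cdot\nabla\phi(X')\rangle\,ds.\tag{18}$$
Take $f=\ln\det(\zeta+L)$ and $\phi=\ln\det(\zeta'+\gamma W\pm iH)$; the lower sign accounts for complex conjugation. Let $R'$ be the resolvent belonging to $\phi$, evaluated at $X'$. Put $Z=R\,\mathrm{diag}(1_N,0)\,R'$ and $z_j=N^{-1}\mathrm{tr}\,Z^{jj}$. The product of gradients in (18) equals $\mp2z_1+4\gamma z_2$.

By the Poincaré inequality, normalized traces have variance $O(N^{-2})$. Gaussian integration by parts in $\mathcal LZ=\mathrm{diag}(1_N,0)R'$ then gives, up to vanishing errors,
$$z_1=gg'(1\mp sz_1+\gamma sz_2),\qquad z_2=\frac{m\gamma s\,z_1}{(1+\gamma g)(1+\gamma g')}.$$
Write $p_0=\mp gg'$ and $p_1=\alpha_1\alpha_1'$. The product of gradients converges in mean square to
$$\frac{2p_0+4sp_1}{1-sp_0-s^2p_1},$$
whose integral over $s$ is $-2\ln\Lambda_\pm$.

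This limit is deterministic. Applying (18) to the exponential of a linear combination of such logarithms therefore gives the differential equation of a Gaussian characteristic function. By Cauchy's formula, the centred traces of $G$ are asymptotically Gaussian, with covariances $c_\pm$.

Conditionally on $\mathcal K$, the joint cumulants of these traces and their conjugates are analytic in the spectral parameters. By (6), those of order at least two are locally bounded. Vitali's theorem extends their convergence to $\mathrm{Re}\,\zeta>-y_*+\delta$, which includes real energies. There $|\mathrm{tr}\,G|\le N/\min y_n$, so by Theorem 1 the complement of $\mathcal K$ contributes nothing in the limit. We have proved the following.

**Theorem 2.** *At any finite set of real energies, the variables $M[Q(E)-\langle Q(E)\rangle]$ converge with all moments to a Gaussian family. With $E_{1,2}=E\pm\varepsilon/2$,*
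$$M^2C_Q(E,\varepsilon)\to2\,\mathrm{Re}\,\big[c_-(-iE_1,iE_2)+c_+(-iE_1,-iE_2)\big].\tag{19}$$

To compare with [2], use the cubic equation to write
$$\Lambda_-=\frac{gg'}{g+g'}\,(\zeta+\zeta'+\Gamma),\qquad\Gamma=\frac{2m\gamma}{(1+\gamma g)(1+\gamma g')}.$$
At $E=0$ we have $\zeta=\zeta'=-i\varepsilon/2$, and $\Gamma$ is the function $\Gamma(\varepsilon)$ of [2]. Then
$$c_-=\frac{2(1+\partial_\zeta\Gamma)^2}{(\Gamma-i\varepsilon)^2}-\frac{2\,\partial_\zeta\partial_{\zeta'}\Gamma}{\Gamma-i\varepsilon}+2\,\partial_\zeta\partial_{\zeta'}\ln(g+g').$$
The many-channel formula of [2] corresponds to $c_-=2(\Gamma-i\varepsilon)^{-2}$. It omits the smooth term and the derivatives of $\Gamma$, which are of order $m$.

Both expressions have a double pole at $\varepsilon=-i\Gamma_g$. The exact leading singularity is $2(\Gamma_g-i\varepsilon)^{-2}$ for all $m$ and $\gamma$. That of [2] is smaller by the factor $(1+\partial_\zeta\Gamma)^2>1$.

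## 6. Correlations at Long Times

Theorem 2 takes $N\to\infty$ first, so it does not control times that grow with $N$.

**Theorem 3.** *Let $I$ be given by (15) and $\Phi$ by (1). For every sequence $t=t_N\to\infty$,*
$$\frac{\ln F(t)}{N\Phi(t/N)}\to-1.$$

By passing to subsequences, we may assume that $\tau=t/N$ tends to zero, to a positive limit, or to infinity. The properties of $I$ give $\Phi(\tau)\sim\Gamma_g\tau$ at zero, $\Phi(\tau)\le\Gamma_g\tau$ everywhere, and $\Phi(\tau)=\frac m2\ln\tau+O(1)$ at infinity.

### Upper bounds

On $\mathcal K$, write $Y(t)=(2\pi i)^{-1}\oint e^{\zeta t}\,\mathrm{tr}\,G\,d\zeta$. The contour consists of a segment of $\mathrm{Re}\,\zeta=-y_*+\delta$ and a large arc to its left. Using (6) on $\mathcal K$ and $|Y|\le N$ elsewhere, we get
$$F(t)\le Ce^{-2(y_*-\delta)t}+4N^2e^{-cN}.$$
This suffices for $\tau\to0$.

In the other two cases we use $|Y|^2\le N\sum_ne^{-2y_nt}$ and (16):
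$$F(t)\le N^2e^{-2(y_*-\delta)t}+CN\,e^{\eta N-(1-\eta)N\Phi(\tau)}.$$
Letting $\delta,\eta\to0$ completes the upper bound. The lower bounds require us to exclude cancellations in $Y$.

### Lower bound for $t\ll N$

We project $Y$ on a test function. Its construction, an average of planted likelihood ratios, is borrowed from the theory of spiked matrices [18].

Fix a real $\zeta_0>-y_*$ close to $-y_*$, with $g_0,D_0$ as in (4). Put
$$q=\frac{\gamma g_0}{1+\gamma g_0},\qquad S(\zeta)=\frac1g-\frac{qm\gamma}{1+\gamma g}.$$
Then $mq^2<1$, and the Cauchy–Schwarz inequality gives
$$|S|\ge\sqrt{1+D+b}-q\sqrt{mb}\ge\sqrt{(1-mq^2)(1+D)},\tag{20}$$
with equality at $\zeta_0$. Let $S_0=S(\zeta_0)$. By (4), $|S(\zeta_0+ix)|\ge S_0+c\min(x^2,1)$. Direct differentiation gives $S'(\zeta_0)\ge\frac12$, so $\nu=S_0/S'(\zeta_0)$ stays bounded as $\zeta_0\downarrow-y_*$. Set $n=\lfloor\nu t\rfloor$.

For a real unit vector $\psi$, let $\ell_\psi(V)$ be the likelihood ratio that multiplies the variance of $V^T\psi$ by $1-q$. With $\mathrm{He}_n$ the monic Hermite polynomial and $d\psi$ the uniform probability measure, define
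$$\mathcal X=\int d\psi\;\mathrm{He}_n\big(\sqrt{N/2}\,\psi^TH\psi\big)\,\ell_\psi(V).$$
Then $\langle\mathcal X\rangle=0$. The squared overlap $\xi=(\psi\cdot\psi')^2$ has the law $\mathrm{Beta}(\frac12,\frac{N-1}2)$. Gaussian integration, the inequality $1-q^2\xi\ge(1-\xi)^{q^2}$ and the beta integral give
$$\langle\mathcal X^2\rangle=n!\,\big\langle\xi^n(1-q^2\xi)^{-M/2}\big\rangle\le n!^2\,(2/N)^n\,(1-mq^2)^{-n}e^{o(t)}.$$

Let $\langle\cdot\rangle_q$ denote the ensemble in which the first row of $V$ has variance $(1-q)/N$. Rotation invariance and integration by parts give
$$\langle Y\mathcal X\rangle=(2/N)^{n/2}\langle\partial_{H_{11}}^nY\rangle_q.$$
Differentiating $\ln\det(\zeta+L)$ under the contour integral yields
$$\partial^n_{H_{11}}Y=(-i)^n(n-1)!\;t\,\mathcal Z,\qquad\mathcal Z=\frac1{2\pi i}\oint e^{\zeta t}\,G_{11}(\zeta)^n\,d\zeta.$$
By the Cauchy–Schwarz inequality,
$$F(t)\ge e^{-o(t)}(1-mq^2)^n\,|\langle\mathcal Z\rangle_q|^2.\tag{21}$$
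The quantity $\mathcal Z$ is the $n$-fold convolution of $(e^{-tL})_{11}$, so $|\mathcal Z|\le t^{n-1}/(n-1)!\le e^t$. Events of probability $e^{-cN}$ can thus be discarded in (21).

Let $\tilde R$ be the resolvent with state 1 removed, and let $w=(iH_{j1},\sqrt\gamma V_{1c})$ with $j\ge2$. Then
$$\Sigma\equiv1/G_{11}=\zeta+iH_{11}-w^T\tilde Rw,\qquad N\langle ww^T\rangle_q=\Xi\equiv\mathrm{diag}\big(-1_{N-1},\,\gamma(1-q)1_M\big).$$
Let $\mathcal A$ be the event that $\tilde R$ satisfies (5) and that $|\Sigma/S-1|\le\eta$ in a half-plane containing $\zeta_0$ in its interior. Concentration of Gaussian quadratic forms shows that $\mathcal A$ has probability at least $1-e^{-cN}$. On $\mathcal A$, the contour in $\mathcal Z$ may be taken as the line $\mathrm{Re}\,\zeta=\zeta_0$.

Given $\tilde R$ satisfying (5), and for complex $z=O(t)$, the average of $e^{-z\Sigma}$ is exactly
$$\exp\Big[-z\zeta-\frac{z^2}N-\frac12\mathrm{tr}\ln\Big(1-\frac{2z}N\,\Xi\tilde R\Big)\Big].$$
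By (5), the mean of this exponent is $-zS(\zeta)+o(t)$. By the argument leading to (6), its fluctuations are sub-Gaussian of size $O(t/N)\to0$. Restricting to $\mathcal A$ changes the average by at most $e^{Ct-cN}$. Therefore, uniformly for $\zeta$ near $\zeta_0$,
$$\langle e^{-z\Sigma}\,1_{\mathcal A}\rangle_q=e^{-zS(\zeta)+o(t)},\tag{22}$$
with an error analytic in $z$ and $\zeta$.

We use twice the following form of the saddle-point method. Suppose that analytic functions $f_N$ converge to $f$ near a segment. Suppose that $f'(z_0)=0$ at an interior point, and that $\mathrm{Re}\,f(z)\le\mathrm{Re}\,f(z_0)-c|z-z_0|^2$ on the segment. Then $|\int e^{nf_N}dz|=e^{n\,\mathrm{Re}f(z_0)+o(n)}$. To see this, shift the segment through the nearby saddle of $f_N$.

First, on $\mathcal A$,
$$\Big(\frac S\Sigma\Big)^n=\frac{n^n}{(n-1)!}\int_0^\infty s^{n-1}e^{-ns\Sigma/S}\,ds.$$
For small $\eta$, the range outside $[\frac12,2]$ contributes at most $e^{-cn}$. On this interval, (22) and the saddle at $s=1$ give $|\langle(S/\Sigma)^n1_{\mathcal A}\rangle_q|=e^{o(n)}$. This average is analytic and nonzero near $\zeta_0$. Up to a constant phase, its logarithm is therefore $o(n)$ in a smaller disc.

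Second, in the integral over $\zeta$ the phase $\zeta-\nu\ln S$ has a saddle of the required kind at $\zeta_0$. Away from that disc, the bound $|\Sigma|\ge(1-\eta)|S|$ makes the contribution exponentially smaller if $\eta$ is small. Hence $|\langle\mathcal Z\rangle_q|=e^{\zeta_0t+o(t)}S_0^{-n}$.

Equations (20) and (21) now give
$$F(t)\ge e^{2\zeta_0t-o(t)}(1+D_0)^{-n}.$$
As $\zeta_0\downarrow-y_*$ we have $D_0\to0$ with $\nu$ bounded. Thus $\ln F\ge-\Gamma_gt-o(t)$.

### Lower bound for $t$ proportional to $N$

Let $y<y_*$ be the minimizer in (1) at the limiting value of $\tau$, and take $\delta<y_*-y$. We use Turán's second main theorem [19]: if $\max_{j\le n}|z_j|=1$, then for each integer $\nu_0\ge0$,
$$\max_{\nu_0<\nu\le\nu_0+n}\Big|\sum_{j=1}^nz_j^\nu\Big|\ge2\Big(\frac n{8e(\nu_0+n)}\Big)^n.$$
On the event (17), apply it with $\nu_0=\lfloor t\rfloor$ to the numbers $z_j=e^{\min y_n-\lambda_j}$ with $y_j<y_*-\delta$. There are at most $n_0$ of them. The other eigenvalues contribute at most $Ne^{-(y_*-\delta)t}$ to $Y$. Hence, for some deterministic integer $\nu=t+O(1)$,
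$$\mathbb P\big(|Y(\nu)|\ge N^{-C}e^{-yt}\big)\ge n_0^{-1}e^{-N(I(y)+\eta)}.$$

Now $Y(\nu)$ is $Y(t)$ evaluated on the matrix $(\nu/t)L$. This rescales $O(N^2)$ Gaussian variables by factors $1+O(1/N)$, so the likelihood ratio is bounded in every $L^p$. By Hölder's inequality with large $p$,
$$\mathbb P\big(|Y(t)|\ge N^{-C}e^{-yt}\big)\ge e^{-N(I(y)+2\eta)}.$$
On $\mathcal K$, however, $|Y(t)|\le Ne^{-(y_*-\delta)t}$ is exponentially smaller than this threshold. Writing $F=\frac12\langle|Y-Y'|^2\rangle$ with an independent copy $Y'$, we obtain $\ln F\ge-N[2\tau y+I(y)+3\eta]$.

### Lower bound for $t\gg N$

In the eigenbasis of $H$, the matrix $V$ is still Gaussian and independent of the levels. Let state 1 correspond to the largest level $E_1$, and let $v$ be the first row of $V$.

The other ordered levels converge uniformly to the semicircle quantiles, as do those of a GOE matrix of order $N-1$. By (5), the matrix $\tilde L$ with state 1 removed therefore satisfies $\|(\tilde L-\mu)^{-1}\|\le C$ for $\mathrm{Re}\,\mu\le y_*/2$, with probability tending to one.

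Independently, $|v|^2\le1/\tau$ with probability at least $e^{-CN}\tau^{-M/2}$. In that case, in the same half-plane,
$$\det(L-\mu)=\det(\tilde L-\mu)\,[\,iE_1-\mu+O(1/\tau)\,].$$
By Rouché's theorem exactly one eigenvalue lies there, and its real part is $O(1/\tau)$. Thus $|Y(t)|\ge\frac12e^{-CN}$. Comparison with $\mathcal K$ as above gives $\ln F\ge-\frac M2\ln\tau-CN$. This completes the proof of Theorem 3.

### Limiting cases

The function $\Phi$ is strictly concave, so $\Phi(\tau)<\Gamma_g\tau$ for every $\tau>0$. The gap is thus the decay rate if and only if $t/N\to0$. Expanding (15) at $y_*$ gives
$$\Phi(\tau)=\Gamma_g\tau-\frac{4\tau^2}{1+m/y_*^2-\gamma^2g_*^4}+O(\tau^3).$$
At finite $\tau$ the dominant half-width lies inside the gap and solves $A(y)-g(-y)=2\tau$. For $\tau\to\infty$ it behaves as $m/4\tau$, which produces the power law $t^{-M/2}$.

Finally, let $m\to0$ at fixed $\gamma$, and put $T=4\gamma/(1+\gamma)^2$. With $y=ms$, equation (15) gives
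$$\frac{I(y)}m\to\frac12\Big(\frac{4s}T-1-\ln\frac{4s}T\Big),\qquad\frac{\Phi(\tau)}m\to\frac12\ln(1+T\tau).$$
This matches the tail $(1+T\tau)^{-M/2}$ found in [2] for fixed $M$. That expression cannot be used at finite $m$, since its initial decay rate is the Weisskopf width $mT/2$ rather than $\Gamma_g$.

## 7. Summary

When the number of channels is proportional to the number of resonances, the time delay fluctuations are Gaussian with the covariance (19). Their Fourier transform obeys the single law (1) at all large times. The gap determines the decay throughout $1\ll t\ll N$. From the Heisenberg time onwards, the decay is slower and is set by resonances inside the gap, whose probability is given by (15).

The results are proved for Gaussian entries and statistically equivalent channels. The law (1) has logarithmic accuracy. We have not determined its prefactor, which would be needed to resolve the crossover expected at $t\sim\sqrt N$.
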